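\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\isub}{\sqsubseteq}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}{Problem}

\title{Isomorphisms between dense random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Surya, Warnke and Zhu proved that, for all constants $p_1,p_2\in(0,1)$, the size of the maximum common induced subgraph of independent random graphs $G_{N,p_1}$ and $G_{N,p_2}$ is concentrated on two consecutive values. We give a short, self-contained proof of this theorem. The same estimates yield their sharp threshold for induced containment of $G_{n,p_1}$ in $G_{N,p_2}$, and their limit laws for the number of copies.

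The proof bounds the second moment by a sum over one overlap parameter, in which each term is the exponential of a quadratic polynomial. Only the two ends of this sum need to be examined, and the last terms are the reciprocals of the first moments that give the upper bound.
\end{abstract}

\section{Introduction}
How large an induced subgraph do two independent random graphs share, and when does one of them contain the other? Experiments of McCreesh, Prosser, Solnon and Trimble~\cite{MPST} showed a phase transition in the second problem. Chatterjee and Diaconis~\cite{CD} answered both questions for edge-probability~$1/2$ (for containment, see also Alon~\cite{Alon}). Surya, Warnke and Zhu~\cite{SWZ} answered them for all constant edge-probabilities, where the natural subgraph counts can have a very large variance.

This paper gives simpler proofs of the three theorems of~\cite{SWZ}, at their full strength:
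\begin{itemize}
\item the sharp threshold for induced containment (Theorem~\ref{thm:contain});
\item the limiting distribution of the number of induced copies (Theorem~\ref{thm:dist});
\item two-point concentration of the maximum common induced subgraph (Theorem~\ref{thm:common}).
\end{itemize}
The last is the hardest, and it is our main subject. Its proof consists of Sections~\ref{sec:overlap} and~\ref{sec:common} and the two short appendices. It uses only Stirling's formula and the inequalities of Markov, Chebyshev and Hoeffding.

Throughout, $p_1,p_2\in(0,1)$ are constants, logarithms without a base are natural, and \emph{whp} means with probability tending to one as $N\to\infty$. We write $(N)_n=N(N-1)\cdots(N-n+1)$ and
\[
\eps_N:=(\log\log N)^2/\log N .
\]

\subsection{Induced containment of one random graph in another}
Let $G_{n,p_1}$ and $G_{N,p_2}$ be independent, and write $F\isub G$ if $F$ is isomorphic to an induced subgraph of~$G$. Set
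\[
a:=p_2^{-p_1}(1-p_2)^{-(1-p_1)},\qquad c_N:=n-(2\log_aN+1),\qquad \sigma^2:=2p_1(1-p_1)\log_a^2(1/p_2-1),
\]
and let $W$ be a normal random variable with mean~$0$ and variance~$\sigma^2$.

\begin{thm}[Sharp threshold, {\cite[Theorem~1]{SWZ}}]\label{thm:contain}
Let $P_N:=\Pr(G_{n,p_1}\isub G_{N,p_2})$.
\begin{enumerate}
\item[(i)] For $p_2=1/2$ we have $P_N\to1$ if $c_N\le-\eps_N$, and $P_N\to0$ if $c_N\ge\eps_N$.
\item[(ii)] For $p_2\ne1/2$ we have $P_N\to\Pr(W\ge c)$ if $c_N\to c\in[-\infty,\infty]$.
\end{enumerate}
\end{thm}

\begin{thm}[Asymptotic distribution, {\cite[Theorem~2]{SWZ}}]\label{thm:dist}
Let $X$ count the induced copies of $G_{n,p_1}$ in $G_{N,p_2}$.
\begin{enumerate}
\item[(i)] For $p_2=1/2$ and $2\log_2N-1+\eps_N\le n\le N$ we have $\TV(X,\Po(\lambda))\to0$, where $\lambda:=(N)_n2^{-\binom n2}$.
\item[(ii)] For $p_2\ne1/2$ and $c_N\to c\in\mathbb R$, the ratio $\log(1+X)/\log N$ converges in distribution to $\max\{W-c,0\}$.
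\end{enumerate}
\end{thm}

\subsection{Maximum common induced subgraph of two random graphs}
Let $I(F,G)$ be the largest number of vertices in a common induced subgraph of $F$ and~$G$. Let $I_N:=I(G_{N,p_1},G_{N,p_2})$, where the two graphs are independent. For an edge-density $p\in[0,1]$ put $\rho_q=\rho_q(p):=q^p(1-q)^{1-p}$, with $0^0=1$, and define
\begin{equation}\label{eq:b}
b_0(p):=\frac{\rho_p}{\rho_{p_1}\rho_{p_2}},\qquad b_1(p):=\frac{\rho_p}{\rho_{p_1}},\qquad b_2(p):=\frac{\rho_p}{\rho_{p_2}} .
\end{equation}
Define $x_0=x_0(p)$ explicitly, and $x_i=x_i(p)$ for $i\in\{1,2\}$ implicitly, by
\begin{equation}\label{eq:x}
x_0:=4\log_{b_0}N-2\log_{b_0}\log_{b_0}N-2\log_{b_0}(4/e)+1,\qquad x_i\,b_i^{(x_i-1)/2}=eN .
\end{equation}

\begin{thm}[Two-point concentration, {\cite[Theorem~4 and Remark~1]{SWZ}}]\label{thm:common}
Let
\[
n_N:=\max_{p\in[0,1]}\min\{x_0(p),x_1(p),x_2(p)\}.
\]
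Then whp $I_N\in\{\floor{n_N-\eps_N},\floor{n_N+\eps_N}\}$. Moreover,
\begin{equation}\label{eq:asymp}
n_N=\frac{4\log N+O(\log\log N)}{\min_{p\in[0,1]}\max\{\log b_0(p),\,2\log b_1(p),\,2\log b_2(p)\}} .
\end{equation}
\end{thm}

Diamantidis, Konstantopoulos and Yuan~\cite{DKY} gave a different, combinatorial proof of two-point concentration for a restricted set of pairs $(p_1,p_2)$. Hypergraph versions are due to Lenoir~\cite{Lenoir} in the uniform case, and to Diamantidis and Konstantopoulos~\cite{DK} for parameters in a region containing the diagonal. To our knowledge, the proof in~\cite{SWZ} is the only earlier one that covers all $(p_1,p_2)$.

\subsection{Intuition and proof ideas}
\subsubsection{Reducing the variance to first moments}
We keep the general plan of~\cite{SWZ}. A common subgraph of density $p$ has to appear in the first graph, in the second graph, and in both, and these three first moment conditions give the upper bound. For the lower bound, one applies the second moment method to pseudorandom graphs of the best density. The two-round exposure and the use of Poisson approximation in Section~\ref{sec:contain} also follow~\cite{SWZ}.

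The simplification lies in the variance, which is a sum over the overlap sizes in the two host graphs. In~\cite{SWZ} this sum is split into several regimes, according to the sizes of both overlaps and to whether $b_i$ is close to~$1$. Large overlaps also need a separate enumeration of compatible pairs of graphs. Three observations replace that analysis.
\begin{enumerate}
\item \emph{One error term.} For an overlap of size $\ell$, all errors are bounded by multiples of $n^{-1/4}\ell(n-\ell)$. This is quadratic in $\ell$, like the main terms, and it vanishes at $\ell=n$. So each summand is controlled by its values at $\ell=1$ and $\ell=n$. That extreme overlaps dominate is familiar from the clique number~\cite{BE}; this choice of error term makes it an exact two-line argument.
\item \emph{One overlap parameter.} Copies of $H$ and $H'$ can share at most $I(H,H')$ vertices, and for random $H,H'$ a union bound controls this quantity. Monotonicity then reduces all pairs of overlap sizes to $(r,0)$, $(0,r)$ and $(r,r)$. At $r=n$ these give the reciprocals of the three first moments.
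\item \emph{Separated variables.} Solving the equation for $x_i$ in~\eqref{eq:x} for $\log b_i$ puts $p$ on one side and $x_i$ on the other. We therefore need not study the optimal density, or treat $b_i\approx1$ separately.
\end{enumerate}

\subsubsection{Conventions and the pseudorandom property}
Let $p_0:=p_1p_2/(p_1p_2+(1-p_1)(1-p_2))$. For $j\in\{0,1,2\}$, differentiating~\eqref{eq:b} gives
\begin{equation}\label{eq:deriv}
(\log b_j)'(p)=\log\frac p{1-p}-\log\frac{p_j}{1-p_j}.
\end{equation}
So $b_j$ decreases on $[0,p_j]$ and increases on $[p_j,1]$. The minimum values are $b_1(p_1)=b_2(p_2)=1$ and $b_0(p_0)=1/(p_1p_2+(1-p_1)(1-p_2))>1$.

Fix $\xi>0$ with $p_0,p_1,p_2\in[2\xi,1-2\xi]$, and let $C:=3+\log(1/\xi)$. Unless stated otherwise, $n=\Theta(\log N)$, so that $(N)_n=(1-o(1))N^n$. Inequalities are claimed for large~$N$. All estimates are uniform in the graphs, densities and overlap sizes involved.

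Put
\[
\Delta_\ell:=n^{-1/4}\,\ell(n-\ell).
\]
Call a graph $H$ on $[n]$ of density $p=e(H)/\binom n2$ \emph{tame} if, for all $0\le\ell\le n$ and all $\ell$-element sets $L\subseteq[n]$,
\begin{equation}\label{eq:tame}
\Bigl|e(H[L])-p\tbinom\ell2\Bigr|\le\Delta_\ell\qquad\text{and}\qquad|\Aut(H[L])|\le e^{\Delta_\ell}.
\end{equation}
These are variants of the edge-distribution and asymmetry properties in~\cite{SWZ}. Since $\Delta_n=0$, a tame graph has no nontrivial automorphism. Let $\cT_{n,m}$ be the set of tame graphs on $[n]$ with $m$ edges. The following lemma is proved in Appendix~\ref{app:tame}.

\begin{lemma}[Most graphs are tame]\label{lem:tame}
If $p=m/\binom n2\in[\xi,1-\xi]$, then $\cT_{n,m}$ contains a $1-o(1)$ fraction of the graphs on $[n]$ with $m$ edges, and $\Pr(G_{n,p}\in\cT_{n,m})\ge n^{-2}$.
\end{lemma}

\section{Overlapping copies}\label{sec:overlap}
This section contains the two estimates on which all three theorems rest. For a graph $F$ on $\ell$ vertices let $w_q(F):=q^{e(F)}(1-q)^{\binom\ell2-e(F)}$. If $H$ is tame of density $p$, if $|L|=\ell$ and if $q\in[\xi,1-\xi]$, then
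\begin{equation}\label{eq:errors}
\Bigl|\log w_q(H[L])-\tbinom\ell2\log\rho_q\Bigr|\le\Delta_\ell\log(1/\xi)
\qquad\text{and}\qquad
\binom n\ell\le n^{\min\{\ell,n-\ell\}}\le e^{\Delta_\ell}.
\end{equation}
Indeed, the first difference equals $\bigl(e(H[L])-p\binom\ell2\bigr)\log\frac q{1-q}$, and the second bound holds because $\Delta_\ell\ge\frac12n^{3/4}\min\{\ell,n-\ell\}$.

An \emph{embedding} of $H$ in a graph on $[N]$ is an injection $[n]\to[N]$ that preserves edges and non-edges. Let $X_H$ be the number of embeddings of $H$ in $G_{N,q}$. If $H$ has density $p$, then
\begin{equation}\label{eq:mu}
\E X_H=(N)_n\,w_q(H)=(1-o(1))\mu\quad\text{and}\quad \E X_H\le\mu,\qquad\text{where }\mu:=N^n\rho_q^{\binom n2}.
\end{equation}

\begin{lemma}[Overlap bound]\label{lem:overlap}
Let $H,H'\in\cT_{n,m}$ and $q\in[\xi,1-\xi]$. Then
\begin{equation}\label{eq:gamma}
\E X_HX_{H'}\le\mu^2\sum_{\ell=0}^{I(H,H')}\gamma(\ell),\qquad\text{where }\gamma(\ell):=N^{-\ell}\rho_q^{-\binom\ell2}e^{C\Delta_\ell}.
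\end{equation}
More precisely, pairs of embeddings whose images share exactly $\ell$ vertices contribute at most $\mu^2\gamma(\ell)$.
\end{lemma}

\begin{proof}
Two injections $f,g\colon[n]\to[N]$ whose images share $\ell$ vertices define a bijection $\tau=g^{-1}\circ f$ between two $\ell$-element sets $L,L'\subseteq[n]$. Each $\tau$ arises from at most $N^{2n-\ell}$ pairs $(f,g)$.

If $f$ embeds $H$ and $g$ embeds $H'$, then $\tau$ is an isomorphism from $H[L]$ to $H'[L']$. This forces $\ell\le I(H,H')$, and by~\eqref{eq:tame} and~\eqref{eq:errors} it leaves at most $\binom n\ell^2e^{\Delta_\ell}\le e^{3\Delta_\ell}$ choices of~$\tau$. For such a $\tau$, both maps are embeddings with probability $w_q(H)w_q(H')/w_q(H[L])$. Multiplying the three quantities and using~\eqref{eq:errors} gives at most $\mu^2\gamma(\ell)$.
\end{proof}

\begin{lemma}[Endpoint bound]\label{lem:end}
Let $\phi$ be a real polynomial of degree at most two with $\phi(0)=0$, $\phi(1)\le-\delta n$ and $\phi(n)\le0$, where $\delta>0$. Then
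\[
\sum_{\ell=1}^ne^{\phi(\ell)}\le ne^{-\delta(n-1)}+e^{\phi(n)} .
\]
\end{lemma}

\begin{proof}
The function $\phi(\ell)/\ell+\delta(n-\ell)$ is affine, and it is at most zero at $\ell=1$ and at $\ell=n$. Hence $\phi(\ell)\le-\delta\ell(n-\ell)\le-\delta(n-1)$ for $1\le\ell\le n-1$.
\end{proof}

\section{Induced containment}\label{sec:contain}
In this section $q=p_2$. We first reveal $H=G_{n,p_1}$, and then count its embeddings in $G_{N,p_2}$. Whp $H$ has density in $[\xi,1-\xi]$, and given its number of edges it is uniformly distributed. So by Lemma~\ref{lem:tame}, whp $H$ is tame, in which case $X=X_H$.

\subsection{Sharp threshold: Proof of Theorem~\ref{thm:contain}}
Let $H$ be tame. By~\eqref{eq:mu}, whp $X_H=0$ if $\mu\to0$. If $\mu\to\infty$, then Lemma~\ref{lem:end} applies to $\phi=\log\gamma$, since $\gamma(0)=1$, $\gamma(1)=e^{O(n^{3/4})}/N=e^{-\Omega(n)}$ and $\gamma(n)=1/\mu$. Lemma~\ref{lem:overlap} with $H'=H$ then gives $\E X_H^2\le(1+o(1))\mu^2$, so whp $\mu/2\le X_H\le2\mu$ by Chebyshev's inequality.

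Suppose first that $c_N=O(1)$. The definitions of $a$ and $c_N$ give
\[
\mu=a^{(Z-c_N)n/2},\qquad\text{where }Z:=\frac{e(H)-p_1\binom n2}{n/2}\,\log_a\frac{p_2}{1-p_2}.
\]
Since $\eps_Nn\to\infty$, whp both of the following implications hold:
\begin{equation}\label{eq:dichotomy}
Z-c_N\le-\eps_N\ \Longrightarrow\ X=0,\qquad\qquad Z-c_N\ge\eps_N\ \Longrightarrow\ \mu/2\le X\le2\mu .
\end{equation}
If $p_2=1/2$, then $Z=0$ and (i) follows. Otherwise $Z$ converges in distribution to $W$ by the central limit theorem. As $W$ has a continuous distribution, whp $|Z-c_N|\ge\eps_N$, and $P_N=\Pr(W\ge c_N)+o(1)$.

Finally, $P_N$ is non-increasing in $n$, because deleting the last vertex of $G_{n+1,p_1}$ leaves $G_{n,p_1}$. So the case of unbounded $c_N$ follows by comparison with bounded~$c_N$, using in (ii) that $\Pr(W\ge c)$ tends to $1$ as $c\to-\infty$ and to $0$ as $c\to\infty$. \qed

\subsection{Limit law for $p_2\ne1/2$: Proof of Theorem~\ref{thm:dist}(ii)}
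By~\eqref{eq:dichotomy}, and since whp $|Z-c_N|\ge\eps_N$, whp
\[
\frac{\log(1+X)}{\log N}=\frac{n}{2\log_aN}\max\{Z-c_N,0\}+O\Bigl(\frac1{\log N}\Bigr).
\]
Here $n/(2\log_aN)\to1$, and $Z-c_N$ converges in distribution to $W-c$. \qed

\subsection{Poisson limit for $p_2=1/2$: Proof of Theorem~\ref{thm:dist}(i)}
If $2\log_2N+2<n\le N$, then $\E X\le\lambda\le2^{-n/2}$, so whp $X$ and $\Po(\lambda)$ are both zero. We may thus assume $n=2\log_2N+O(1)$. It then suffices to show $\TV(X_H,\Po(\lambda))=o(1)$ for tame~$H$.

We use the Chen--Stein bound~\cite[Theorem~1]{AGG}. Let $(J_f)$ be a finite family of indicators whose sum has mean $\lambda>0$. Suppose that each $f$ lies in a set $\mathcal N_f$ such that $J_f$ is independent of $(J_g)_{g\notin\mathcal N_f}$. Then $\TV(\sum_fJ_f,\Po(\lambda))\le(B_1+B_2)/\lambda$, where
\[
B_1:=\sum_f\sum_{g\in\mathcal N_f}\E J_f\,\E J_g,\qquad B_2:=\sum_f\sum_{g\in\mathcal N_f\setminus\{f\}}\E J_fJ_g .
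\]
Let $J_f$ indicate that the injection $f$ embeds $H$, and let $\mathcal N_f$ consist of the injections whose image shares at least two vertices with that of~$f$. Then $B_1\le\lambda^2\binom n2^2/\binom N2\le\lambda^2n^4/N^2$.

In $B_2$, pairs sharing exactly two vertices contribute at most $2B_1$. Pairs sharing all $n$ vertices contribute nothing, as $H$ has no nontrivial automorphism. Lemma~\ref{lem:overlap} covers the remaining pairs, so
\[
\TV(X_H,\Po(\lambda))\le\frac{3\lambda n^4}{N^2}+(1+o(1))\sum_{\ell=3}^{n-1}\mu\gamma(\ell).
\]
By hypothesis $N\le2^{(n+1-\eps_N)/2}$. Hence $\lambda/N^2\le2^{-\eps_N(n-2)/2}=n^{-\omega(1)}$, and for $3\le\ell<n$,
\[
\mu\gamma(\ell)=\bigl(N2^{-(n+\ell-1)/2}\bigr)^{n-\ell}e^{C\Delta_\ell}\le2^{-(\ell-2)(n-\ell)/2}e^{C\Delta_\ell}\le 2^{-\ell(n-\ell)/6}e^{C\Delta_\ell}\le e^{-\Omega(n)} .
\]
Both terms therefore tend to zero. \qed

\section{Maximum common induced subgraph}\label{sec:common}
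Let $M_0:=N^2$ and $M_1:=M_2:=N$, and define
\begin{equation}\label{eq:Phi}
\Phi_j(p):=\frac{M_j^n}{n!}\,b_j(p)^{-\binom n2},\qquad\qquad \Phi:=\max_{p\in[0,1]}\ \min_{j\in\{0,1,2\}}\Phi_j(p).
\end{equation}
The size of $\Phi$ decides whether a common induced subgraph on $n$ vertices exists.

\begin{lemma}[First moment criterion]\label{lem:criterion}
Let $n=\Theta(\log N)$. Then $\Pr(I_N\ge n)\le n^2\Phi$. Conversely, if $\Phi\ge n^4$, then whp $I_N\ge n$.
\end{lemma}

The next lemma is a calculation with Stirling's formula, carried out in Appendix~\ref{app:locate}.

\begin{lemma}[Locating $n_N$]\label{lem:locate}
The estimate~\eqref{eq:asymp} holds. For $n=n_N+O(1)$ we have $\Phi\ge n^{\omega(1)}$ if $n\le n_N-\eps_N$, and $\Phi\le n^{-\omega(1)}$ if $n\ge n_N+\eps_N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Apply both lemmas with $n=\floor{n_N-\eps_N}$ and with $n=\floor{n_N+\eps_N}+1$. They show that whp $\floor{n_N-\eps_N}\le I_N\le\floor{n_N+\eps_N}$, and these two integers differ by at most one.
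\end{proof}

It remains to prove Lemma~\ref{lem:criterion}. We write $X_H^{(i)}$, $\mu_i$ and $\gamma_i$ for the quantities in~\eqref{eq:mu} and~\eqref{eq:gamma} with $q=p_i$. By~\eqref{eq:b},
\begin{equation}\label{eq:three}
\Phi_1(p)=\frac{\mu_1}{n!\,\rho_p^{\binom n2}},\qquad\Phi_2(p)=\frac{\mu_2}{n!\,\rho_p^{\binom n2}},\qquad\Phi_0(p)=\frac{\mu_1\mu_2}{n!\,\rho_p^{\binom n2}} .
\end{equation}

\subsection{Upper bound: Three first moments}
Fix $0\le m\le\binom n2$ and let $p=m/\binom n2$. Each graph on $[n]$ with $m$ edges has probability $\rho_p^{\binom n2}$ under $G_{n,p}$, so there are at most $\rho_p^{-\binom n2}$ such graphs.

Suppose that there is a common induced subgraph with $n$ vertices and $m$ edges. Its vertices can be listed in $n!$ orders, so each of the sums
\[
\sum_HX_H^{(1)},\qquad\sum_HX_H^{(2)},\qquad\sum_HX_H^{(1)}X_H^{(2)},
\]
taken over the graphs on $[n]$ with $m$ edges, is at least~$n!$. By Markov's inequality, independence and~\eqref{eq:three}, this has probability at most $\min_j\Phi_j(p)\le\Phi$. Summing over $m$ gives $\Pr(I_N\ge n)\le n^2\Phi$.

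\subsection{Lower bound: One second moment}
Assume that $\Phi\ge n^4$. By~\eqref{eq:deriv}, all three $\Phi_j$ increase on $[0,2\xi]$ and decrease on $[1-2\xi,1]$, so the maximum in~\eqref{eq:Phi} is attained in $[2\xi,1-2\xi]$. Round the maximizer to a nearest density $p=m/\binom n2\in[\xi,1-\xi]$. The derivatives~\eqref{eq:deriv} are bounded on $[\xi,1-\xi]$, so rounding changes each $\Phi_j$ by a bounded factor. Thus $\Phi_j(p)=\Omega(n^4)$ for all~$j$. Define
\[
Y:=\frac1{|\cT_{n,m}|}\sum_{H\in\cT_{n,m}}\frac{X_H^{(1)}X_H^{(2)}}{\mu_1\mu_2}.
\]
Then $Y>0$ implies $I_N\ge n$, and $\E Y=1-o(1)$ by~\eqref{eq:mu}. By Chebyshev's inequality it suffices to prove $\E Y^2\le1+o(1)$.

Let $H,H'$ be independent uniform elements of $\cT_{n,m}$. The two host graphs are independent, so applying Lemma~\ref{lem:overlap} in each gives
\begin{equation}\label{eq:double}
\E Y^2\le\sum_{0\le k,\ell\le n}\gamma_1(k)\,\gamma_2(\ell)\;\Pr\bigl(I(H,H')\ge\max\{k,\ell\}\bigr).
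\end{equation}

\paragraph{The probability of an overlap.}
The graph $H'$ is distributed as $G_{n,p}$ conditioned on lying in $\cT_{n,m}$, an event of probability at least $n^{-2}$ by Lemma~\ref{lem:tame}. So, given $H$, a fixed bijection between $r$-element sets $L,L'\subseteq[n]$ is an isomorphism from $H[L]$ to $H'[L']$ with probability at most $n^2w_p(H[L])$. There are $\binom nr^2r!$ such bijections, and $r!\le(n!)^{r/n}$. By~\eqref{eq:errors},
\begin{equation}\label{eq:beta}
\Pr\bigl(I(H,H')\ge r\bigr)\le n^2\beta(r),\qquad\text{where }\beta(r):=(n!)^{r/n}\rho_p^{\binom r2}e^{C\Delta_r}.
\end{equation}

\paragraph{Reduction to one parameter.}
The function $\ell^{-1}\log\gamma_i(\ell)$ is affine with slope $\frac12\log(1/\rho_{p_i})-Cn^{-1/4}$, which is positive since $\rho_{p_i}\le1-\xi$. So once $\gamma_i$ exceeds~$1$ it keeps increasing, that is, $\gamma_i(\ell)\le\max\{1,\gamma_i(r)\}$ for $0\le\ell\le r$. Each of the $2r+1\le3n$ pairs $(k,\ell)$ with $\max\{k,\ell\}=r\ge1$ therefore satisfies
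\[
\gamma_1(k)\gamma_2(\ell)\le\gamma_1(r)+\gamma_2(r)+\gamma_1(r)\gamma_2(r).
\]
The pair $(0,0)$ contributes $1$ to~\eqref{eq:double}. With~\eqref{eq:beta} we obtain
\begin{equation}\label{eq:single}
\E Y^2\le1+3n^3\sum_{r=1}^n\Bigl(\beta(r)\gamma_1(r)+\beta(r)\gamma_2(r)+\beta(r)\gamma_1(r)\gamma_2(r)\Bigr).
\end{equation}

\paragraph{The endpoints.}
Each of the three products in~\eqref{eq:single} has the form $e^{\phi(r)}$, where $\phi$ is a polynomial of degree at most two with $\phi(0)=0$. At $r=1$ each product is at most $e^{O(n^{3/4})}/N=e^{-\Omega(n)}$. At $r=n$ we have $\Delta_n=0$, so by~\eqref{eq:three} the products are exactly
\[
1/\Phi_1(p),\qquad1/\Phi_2(p),\qquad1/\Phi_0(p).
\]
These are all $O(n^{-4})$. Lemma~\ref{lem:end} now gives
\[
\E Y^2\le1+9n^3\bigl(ne^{-\Omega(n)}+O(n^{-4})\bigr)=1+o(1),
\]
which completes the proof of Lemma~\ref{lem:criterion}. \qed

\section{Concluding remarks}
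The proof of Theorem~\ref{thm:common} gives slightly more than stated. First, $\eps_N$ may be replaced by any sequence tending to zero with $\eps_N\log N/\log\log N\to\infty$.

Second, the hosts may have different sizes $N_1,N_2$, provided that $\log N_1=\Theta(\log N_2)$. Take $M_0=N_1N_2$ and $M_i=N_i$, and use $N_i$ in $\mu_i$ and~$\gamma_i$. The same argument then gives two-point concentration around the number $y^*$ defined in Appendix~\ref{app:locate}. This answers \cite[Problem~2]{SWZ} for polynomially related sizes, and leaves the following part of it untreated.

\begin{problem}[Very unequal sizes]
Determine the typical value of $I(G_{N_1,p_1},G_{N_2,p_2})$ when $N_1\ge2\log_aN_2$ and $\log N_1=o(\log N_2)$.
\end{problem}

\appendix

\section{Proof of Lemma~\ref{lem:locate}: Locating $n_N$}\label{app:locate}
For $j\in\{0,1,2\}$ let
\[
T_j(x):=\frac{2\log(eM_j/x)}{x-1}.
\]
This function does not depend on $p$, and it decreases continuously from $\infty$ to $0$ on $(1,eM_j]$. For $x=\Theta(\log N)$,
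\begin{equation}\label{eq:T}
T_j(x)=\frac{2\log M_j}{x}+O\Bigl(\frac{\log\log N}{\log N}\Bigr)\qquad\text{and}\qquad T_j'(x)=-\Theta\Bigl(\frac1{\log N}\Bigr).
\end{equation}
Since $b_j(p)\ge1$, the equation $T_j(y)=\log b_j(p)$ has a unique solution $y_j(p)\in(1,eM_j]$, which is continuous in~$p$. All $b_j$ are bounded and $b_0$ is bounded away from~$1$, so $y_j(p)=\Omega(\log N)$ and $y_0(p)=\Theta(\log N)$. Hence
\[
y^*:=\max_{p\in[0,1]}\min_jy_j(p)=\Theta(\log N).
\]

We first compare $y^*$ with $n_N$. By~\eqref{eq:x} we have $x_i=y_i$ for $i\in\{1,2\}$. The definition of $x_0$ rearranges to $\frac{x_0-1}2\log b_0=\log\bigl(eN^2/(4\log_{b_0}N)\bigr)$, and it also gives $x_0=4\log_{b_0}N+O(\log\log N)$. Thus
\[
T_0(x_0)-T_0(y_0)=\frac2{x_0-1}\log\frac{4\log_{b_0}N}{x_0}=O\Bigl(\frac{\log\log N}{(\log N)^2}\Bigr).
\]
By~\eqref{eq:T}, $|x_0-y_0|=O(\log\log N/\log N)$ uniformly in $p$. Therefore $n_N=y^*+o(\eps_N)$.

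Since each $T_j$ is decreasing, the definition of $y^*$ has two consequences:
\begin{enumerate}
\item[(A)] for some $p$, we have $\log b_j(p)\le T_j(y^*)$ for all~$j$;
\item[(B)] for every $p$, we have $\log b_j(p)\ge T_j(y^*)$ for some~$j$.
\end{enumerate}
By~\eqref{eq:T}, each of $T_0(y^*)$, $2T_1(y^*)$ and $2T_2(y^*)$ equals $(4\log N+O(\log\log N))/y^*$. By (A) and (B), so does the positive constant in the denominator of~\eqref{eq:asymp}. This proves~\eqref{eq:asymp}.

Finally, let $n=n_N+O(1)$. Stirling's formula gives
\[
\log\Phi_j(p)=\tbinom n2\bigl(T_j(n)-\log b_j(p)\bigr)+O(\log n).
\]
If $n\le n_N-\eps_N$, then $n\le y^*-\eps_N/2$, so $T_j(n)-T_j(y^*)=\Omega(\eps_N/\log N)$ for all $j$ by~\eqref{eq:T}. Hence (A) gives $\log\Phi\ge\Omega(\eps_N\log N)-O(\log n)$. If $n\ge n_N+\eps_N$, then in the same way (B) gives $\log\Phi\le-\Omega(\eps_N\log N)+O(\log n)$. The lemma follows, since $\eps_N\log N=\omega(\log n)$. \qed

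\section{Proof of Lemma~\ref{lem:tame}: Most graphs are tame}\label{app:tame}
Let $H=G_{n,p}$. As $m$ is a most likely value of $e(H)$, we have $\Pr(e(H)=m)\ge1/(\binom n2+1)$. Given $e(H)=m$, the graph $H$ is uniform. So both claims follow once we show
\[
\Pr\bigl(e(H)=m\text{ and $H$ is not tame}\bigr)\le e^{-\Omega(\sqrt n)} .
\]

\paragraph{Edge counts.}
If $e(H)=m$, the first condition in~\eqref{eq:tame} holds for $\ell\in\{0,n\}$. For any other $L$, let $k=\min\{\ell,n-\ell\}$. Let $S$ be the set of vertex pairs inside $L$ if $\ell\le n/2$, and the set of all other pairs if $\ell>n/2$. Then $|S|\le kn$ and $\Delta_\ell\ge kn^{3/4}/2$. When $e(H)=m$,
\[
\Bigl|e(H[L])-p\tbinom\ell2\Bigr|=\bigl||E(H)\cap S|-p|S|\bigr| .
\]
Hoeffding's inequality~\cite{Hoeffding} states that $\Pr(|\mathrm{Bin}(s,p)-sp|>t)\le2e^{-2t^2/s}$. So the right-hand side exceeds $\Delta_\ell$ with probability at most $2e^{-k\sqrt n/2}$. For each $k$ there are at most $2n^k$ sets $L$, and $\sum_{k\ge1}4(ne^{-\sqrt n/2})^k\le e^{-\Omega(\sqrt n)}$.

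\paragraph{Automorphisms.}
If $n-\ell\ge\sqrt n$, then $|\Aut(H[L])|\le n^\ell\le e^{\Delta_\ell}$ always holds. For the $e^{o(n)}$ remaining sets $L$ we use the classical union bound for asymmetry, which goes back to Erd\H{o}s and R\'enyi~\cite{ER}.

At most $n^t$ permutations $\tau$ of $L$ move exactly $t\ge2$ vertices. Each of them moves at least $t(\ell-2)/2$ vertex pairs, since it moves $\{u,v\}$ whenever $\tau(v)\ne v$ and $u\notin\{v,\tau(v)\}$. For $\tau$ to be an automorphism, every orbit of pairs must consist only of edges or only of non-edges. For an orbit of size $j\ge2$ this has probability $p^j+(1-p)^j\le(1-\xi)^{j-1}\le(1-\xi)^{j/2}$, independently for different orbits. So $\tau$ is an automorphism with probability at most $(1-\xi)^{t(\ell-2)/4}\le e^{-\xi tn/5}$. The probability that one of these graphs $H[L]$ has a nontrivial automorphism is thus at most
\[
e^{o(n)}\sum_{t\ge2}\bigl(ne^{-\xi n/5}\bigr)^t\le e^{-\Omega(n)} ,
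\]
which completes the proof. \qed

\end{document}
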